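\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Minimal configurations of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hass and Scott proved that a primitive curve on an orientable surface can be
drawn with the fewest possible double points in only finitely many ways, up to
isotopy. We give a short proof by removing bigons between the curve and a fixed
graph. The proof uses no hyperbolic geometry, and the curve need not be
primitive.
\end{abstract}

Two oriented closed curves, each immersed in general position in the interior
of a surface $F$, \emph{have the same configuration} if an ambient isotopy
carries one to the other. Call such an immersion \emph{minimal} if no homotopic
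one has fewer double points. Hass and Scott \cite[Theorem 1]{HS2} showed that a
primitive homotopy class contains only finitely many minimal configurations.
They lift the curve to a family of lines in the hyperbolic plane and bound the
triangles formed by the corresponding geodesics. They then show that the
positions of the triangles determine the configuration, by rebuilding the
infinite family one line at a time and making the resulting isotopy
equivariant. Here we instead fix a graph which cuts $F$ into discs, and isotope
a minimal curve so that it crosses the graph a bounded number of times. This
leaves finitely many pictures in each disc.

The removal of bigons is classical for simple curves \cite{E,FM}, and was
studied for singular curves in \cite{HS1}. The final count is of the kind
familiar from normal curve theory. The closest earlier work is that of
Neumann-Coto \cite{N}, who showed that a minimal configuration on a closed
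surface can be extended to one containing curves in other homotopy classes.
Claim \ref{tight} below is a statement of this kind, and the device of merging
overlapping discs into an annulus appears in Section 1 of his paper. No result
of \cite{HS1,HS2,N} is assumed here.

\begin{thm}\label{finite}
Let $F$ be an orientable surface and let $f\colon S^1\to F$ be any map,
primitive or not. The minimal immersions homotopic to $f$ fall into finitely
many configurations.
\end{thm}

\noindent\textit{Proof.}
We may take $F$ to be connected and discard its boundary. A null-homotopic
minimal curve is embedded and bounds a disc, which allows at most two
configurations. So suppose that $f$ is essential. The universal cover
$p\colon\widetilde F\to F$ is then a plane.

Fix a graph $\Gamma=A\cup B$ which cuts $F$ into polygons, as follows. If $F$
is closed of genus $h$, take the standard chain of simple closed curves
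$c_1,\dots,c_{2h}$, in which consecutive curves cross once and the others are
disjoint. Let $A$ be the union of the odd numbered curves and $B$ the union of
the even ones. If $F$ is not closed, let $B$ be empty and let $A$ be a locally
finite family of disjoint proper lines cutting $F$ into ideal polygons. (This
is standard for finite type, and every orientable surface of infinite type has
an ideal triangulation \cite[Theorem 1.1]{MP}.)

A \emph{wall} is a line in $\widetilde F$ which covers a component of $A$ or of
$B$. Each wall separates $\widetilde F$. Two walls meet at most once, since all
their crossings would cover the same point $c_i\cap c_{i+1}$ and so have the
same sign, while successive crossings of a separating line have opposite signs.

Given a minimal configuration homotopic to $f$, choose a curve $g$ in it which
is in general position with respect to $\Gamma$ and crosses $\Gamma$ as few
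times as possible. If $g$ meets $A$, the $A$--walls cut the lifts of $g$ into
compact arcs, which we call \emph{$A$--arcs}. Such an arc \emph{returns} if its
ends lie on the same wall, and its \emph{base} is then the segment of that wall
between them. The same terms apply to $B$.

\begin{claim}\label{once}
A returning $A$--arc is embedded and crosses any other $A$--arc at most once.
The same holds for $B$--arcs.
\end{claim}

\begin{proof}
Take a thin product neighborhood of $A$ which meets $g$ only in fibers.
Equivariantly replace each returning $A$--arc by the semicircle on its base, on
the same side of the wall, flattening all the semicircles by a common factor so
that they lie in the lifted neighborhood. This gives a curve $g'$ homotopic
to $g$.

Each semicircle is embedded. It crosses another arc once if exactly one end of
that arc arrives at its base from the same side, and otherwise not at all. In
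the first case the two original arcs crossed as well, because their ends are
linked on the boundary of a simply connected region cut out by the $A$--walls.
So no arc or pair of arcs has gained crossings. If the claim were false, some
arc or pair would have lost crossings, and a small perturbation of $g'$ would
have fewer double points than $g$.
\end{proof}

\begin{claim}\label{tight}
No lift of $g$ crosses the same wall twice.
\end{claim}

\begin{proof}
Otherwise some subarc $s$ of a lift has both ends on a wall $a$. Choose $s$ so
that no proper subarc has both ends on one wall. By symmetry, suppose that $a$
covers a component $c$ of $A$. The arc $s$ crosses every other wall at most
once. It therefore misses the other $A$--walls, as these do not separate its
ends, so it is a returning $A$--arc. By Claim \ref{once}, $s$ and its base
bound a disc $D$, and $a$ is the only $A$--wall which meets $D$. Neither an
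$A$--arc nor a $B$--wall can cross $s$ twice, so:
\begin{itemize}
\item[$(*)$] An $A$--arc or $B$--wall which enters $D$ across $s$ stays in $D$
until it reaches $a$.
\end{itemize}

We will push $c$ across $p(D)$. If $\gamma\in\pi_1(F)$ and $\gamma a\ne a$,
then $\gamma s$ has no end on $a$, so it misses $D$ by $(*)$. Thus
$\partial(\gamma D)$ misses $D$, and likewise $\partial D$ misses $\gamma D$,
so these discs are disjoint. Hence $c\cup p(D)$ carries the same subgroup of
$\pi_1(F)$ as $c$ does. A thin regular neighborhood of $c\cup p(D)$, with any
complementary discs filled in, is therefore a product neighborhood of $c$. (If
$c$ is a line, then $D$ embeds in $F$. If $c$ is a circle, the filled
neighborhood is $\pi_1$--injective, so it is an annulus with core $c$.) It
meets no other component of $A$, since none lies in a compact disc. Let $R$ be
the half of this neighborhood which contains $p(D)$, and write
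$\partial R=c\cup c'$.

Follow a strand of $g$ or $B$ into $R$ from $c'$. Either it runs straight to
$c$, or it crosses $p(s)$ and then stays in $p(D)$ until it reaches $c$,
by $(*)$. So every arc of $g$ or $B$ in $R$ with one end on $c'$ has its other
end on $c$. As $p(s)$ has both ends on $c$, the curve $g$ crosses $c'$ fewer
times than it crosses $c$. No arc of $B$ in $R$ has both ends on $c$, because
two walls meet at most once. Thus $B\cap R$ consists of disjoint arcs from $c$
to $c'$, and an ambient isotopy supported near $R$ moves $c$ to $c'$ while
preserving $B$. The inverse isotopy takes $g$ to a curve with fewer crossings
with $\Gamma$, contrary to the choice of $g$.
\end{proof}

It remains to count. Put $f$ in general position with respect to $\Gamma$, let
$c$ be a component of $A$ or $B$, and let $d(x,y)$ be the number of walls over
$c$ which separate points $x$ and $y$ of $\widetilde F$. Since $g$ and $f$ are
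homotopic, they have lifts which are each shifted one period by the same
element $w$ of $\pi_1(F)$. Take points $x$ and $y$ on these respective lifts,
off the walls. For every $k\ge1$, Claim \ref{tight} and the triangle inequality
give
\[
k\,|g\cap c| \;=\; d(x,w^kx) \;\le\; d(y,w^ky)+2d(x,y)
\;\le\; k\,|f\cap c|+2d(x,y).
\]
Hence $|g\cap c|\le|f\cap c|$. So $g$ crosses $\Gamma$ at most
$N=|f\cap\Gamma|$ times, and only on the finitely many components of $A$ and
$B$ which $f$ meets. It crosses at least once, as it is essential.

Mark $N$ points on each edge of those components, and slide the crossings of
$g$ to marked points. Now $g$ lies in a fixed finite set of polygons. In each
of them it forms a graph whose ends are marked points and which has at most $n$
other vertices, all of valence four, where $n$ is the minimal number of double
points in the class of $f$. There are finitely many such graphs up to
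homeomorphisms of the polygon fixing its boundary, and by the Alexander trick
these homeomorphisms are isotopic to the identity relative to the boundary. So
there are finitely many possibilities for the image of $g$ up to ambient
isotopy, each with two orientations. This proves Theorem \ref{finite}.\qed

\begin{rem}
The curve $g'$ in Claim \ref{once} serves only for comparison, and $g$ itself
is moved only by ambient isotopies. That claim is the one step which needs $g$
to be minimal, and not merely to have a bounded number of double points. A
bound alone would not suffice, as Hass and Scott \cite{HS2} exhibit infinitely
many homotopic configurations with two double points.
\end{rem}

\end{document}
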